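\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\En}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Minimax Regret with Binary Alphabets for\\ Every Proper Loss and Every Class of Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the minimax regret of sequential prediction of binary outcomes with side information, for an arbitrary proper loss and an arbitrary class of experts. It is the largest regret that Nature can collect by placing games against \emph{two constant experts} at the nodes of a shattered tree. Two explicit tactics suffice in these games. We assume nothing about the curvature of the loss or the growth of the entropy of the class. The loss may be unbounded, and its tail behavior enters only through the logarithmic factor. The special case of logarithmic loss gives the matching bounds sought by Rakhlin and Sridharan for all classes, including those outside the Donsker regime. The proof is a chaining argument in which the losses of an expert pay for part of its description.

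As an application, we find the dimension-free rate for linear experts in a Hilbert ball under a family of losses that includes the square, logarithmic and exponential losses. For larger alphabets we prove the same characterization under a one-round condition on the loss, and show that it can fail without that condition.
\end{abstract}

\section{Introduction}

A forecaster predicts a string of bits $y_1,\ldots,y_n$. At round $t$, Nature presents side information $x_t\in\X$, the forecaster makes a prediction, and Nature reveals $y_t\in\{0,1\}$. The forecaster wants its cumulative loss to be close to that of the best member of a class $\F$ of experts. We ask how the best attainable guarantee depends on the class and on the loss.

To treat all losses at once, we write them in canonical form:
\begin{align}\label{eq:loss}
\ell(\theta,y)=\psi(\theta)-\theta y,\qquad \psi:\reals\to\reals\text{ convex},\qquad \lim_{\theta\to-\infty}\ell(\theta,0)=\lim_{\theta\to\infty}\ell(\theta,1)=0 .
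\end{align}
Then $\ell(\cdot,0)$ is nondecreasing, $\ell(\cdot,1)$ is nonincreasing, and both are nonnegative and $1$-Lipschitz. We extend them to $\pm\infty$ by taking limits. The forecaster predicts real numbers, and $\F$ is any nonempty set of functions $\X\to[-\infty,\infty]$.

Every proper scoring rule $S(q,y)$ that is bounded below has this form. Normalize it so that $\inf_q S(q,y)=0$ for each $y$, which does not change regret. Put $H(p)=\inf_q\En_{y\sim p}S(q,y)$ and $\psi(\theta)=\max_{p\in[0,1]}\{p\theta+H(p)\}$. Propriety then gives $S(q,y)=\ell(\theta,y)$ for $\theta=S(q,0)-S(q,1)$. If $S$ is discontinuous, the intermediate values of $\theta$ represent randomized forecasts. The same reduction works whenever each action of an expert is a best response to some coin, so it covers the absolute, zero-one, hinge and exponential losses. The logarithmic loss has $\psi(\theta)=\log(1+e^\theta)$, and the predictions $\pm\infty$ stand for the probabilities $1$ and $0$.

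The minimax regret is
\[
V_n(\F)=\sup_{x_1}\inf_{\theta_1}\max_{y_1}\cdots\sup_{x_n}\inf_{\theta_n}\max_{y_n}\left\{\sum_{t=1}^n\ell(\theta_t,y_t)-\inf_{f\in\F}\sum_{t=1}^n\ell(f(x_t),y_t)\right\}.
\]

Our starting point is the work of Rakhlin and Sridharan \cite{RS15log} on the logarithmic loss. They bounded $V_n(\F)$ from both sides by sequential complexities and asked for bounds that match. Bilodeau, Foster and Roy \cite{BFR} improved the upper bound and showed that the usual sequential covering numbers cannot determine the regret. Liu, Attias and Roy \cite{LAR} expressed the regret exactly through a contextual Shtarkov sum, which then has to be estimated. Jia, Polyanskiy and Rakhlin \cite{JPR} obtained matching rates when the sequential square-root entropy at scale $\alpha$ grows as $\alpha^{-p}$, either with $p\le2$, or with $p>2$ and experts bounded away from $0$ and $1$. For other losses, matching rates are known in the case of the absolute loss \cite{RSTjmlr}, and for Lipschitz losses with prescribed curvature under polynomial entropy growth \cite{RS14,RS15gen,JPRgap}. The sequential minimax dimension of \cite{RamSubTew} decides whether regret is sublinear for any bounded loss, but the resulting upper and lower bounds can differ by a power of $n$.

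We prove one characterization for all losses \eqref{eq:loss}, all classes and all horizons. Nature can always repeat a point $x$, play a game against two of the predictions that experts make at $x$, keep only the experts on the winning side, and move to another point. Theorem~\ref{thm:main} says that this strategy is optimal up to logarithmic factors. Thus the loss matters only through its two-expert games, and the class matters only through the trees it shatters. Fast rates, slow rates and boundary effects all come from the same quantity. Section~\ref{sec:alphabets} extends the result to larger alphabets under a condition on the loss.

Finally, we mention two older lines of work. Regret against finitely many experts under a general loss was analyzed by Vovk \cite{Vovk} and by Haussler, Kivinen and Warmuth \cite{HKW}. The search for a geometric description of logarithmic regret for large classes goes back to Opper and Haussler \cite{OH} and to Cesa-Bianchi and Lugosi \cite{CBL}.

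\section{Complexity of a Class under a General Loss}

We begin with the two-expert game, which involves neither $\F$ nor side information.

\begin{definition}\label{def:duel}
Let $U_0,U_1\subseteq[-\infty,\infty]$ be nonempty intervals, let $k\ge1$ be an integer, and let $w_0,w_1\in\reals$. The tuple $(U_0,U_1,k,w_0,w_1)$ is a \emph{duel} if, for every forecasting strategy, there are a string $y_{1:m}$ with $m\le k$ and an index $i\in\{0,1\}$ such that
\[
\sum_{t=1}^m\big(\ell(\theta_t,y_t)-\ell(u,y_t)\big)\ge w_i\qquad\text{for all }u\in U_i .
\]
\end{definition}

When $U_0$ and $U_1$ are points, the best weights $(w_0,w_1)$ describe the trade-off between the regrets to two experts, as in Koolen's Pareto frontier \cite{Koolen}. We need only two families of duels. Write $\delta_p(u)=\En_{y\sim p}\ell(u,y)-\inf_\theta\En_{y\sim p}\ell(\theta,y)$ for the excess risk of $u$ under a coin of bias $p$.

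\begin{lemma}\label{lem:duels}
The following are duels.
\begin{itemize}
\item \emph{(Coin.)} Take $p\in[0,1]$, real $u_0,u_1$, intervals $U_i\subseteq[u_i-\gamma,u_i+\gamma]$, and
\[
w_0=w_1=\tfrac12|u_0-u_1|\,\En\big|\mathrm{Bin}(k,p)-kp\big|-k\big(\gamma+\max_i\delta_p(u_i)\big).
\]
\item \emph{(Ambush.)} Take $U_0\subseteq[-\infty,u]$, $U_1\subseteq[u',u'']$, a real $a$ with $u\le a\le u'$, and
\[
w_0=k\big(\ell(a,0)-\ell(u,0)\big),\qquad w_1=\ell(a,1)-\ell(u',1)-(k-1)\big(\ell(u'',0)-\ell(a,0)\big).
\]
For $k=1$ the last term is absent, and for $k>1$ we require $u''<\infty$. The mirror image, obtained by exchanging the two outcomes, is also called an ambush.
\end{itemize}
\end{lemma}

In the first family Nature tosses a fixed coin. In the second it plays zeros until the forecaster predicts below $a$, and then plays a one.

\begin{definition}\label{def:tree}
A \emph{duel tree} is a finite binary tree in which each internal node carries a point $x\in\X$ and a duel, and has outgoing edges $0$ and $1$. An expert $f$ \emph{follows} edge $i$ of that node if $f(x)\in U_i$. The tree is \emph{shattered} by $\F$ if every root-to-leaf path is followed by some $f\in\F$. Its \emph{length} is the maximum over paths of the sum of the $k$'s. Its \emph{weight} is the minimum over paths of the sum of the $w_i$'s on the edges taken. We define
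\[
D_n(\F)=\sup\big\{\text{weight of a duel tree that is shattered by $\F$ and has length at most $n$}\big\}.
\]
\end{definition}

This is a weighted form of the Littlestone dimension \cite{Littlestone}. Trees weighted by the gaps between predictions characterize noiseless online regression \cite{AHKKV}. Here the weights are regrets, and time is a resource to be divided among the nodes. Confining the experts to intervals, rather than to the two sides of a witness, is related to the gapped dimension of \cite{JPRgap}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\ell$ be any loss \eqref{eq:loss}, $\F$ any class and $n\ge1$. Let $\varepsilon>0$ and $\Theta\ge2n\varepsilon$ satisfy $\ell(-\Theta,0)\le\varepsilon$ and $\ell(\Theta,1)\le\varepsilon$. Then
\[
D_n(\F)\;\le\;V_n(\F)\;\le\;C\log^5(\Theta/\varepsilon)\,\big(D_n(\F)+n\varepsilon\big).
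\]
The same bounds hold if only coin and ambush duels are allowed in the definition of $D_n(\F)$.
\end{theorem}

For all scoring rules with values in $[0,1]$, and for the logarithmic and exponential losses, we may take $\varepsilon=1/n$ and $\Theta=2n$. This gives, with another absolute constant,
\begin{align}\label{eq:clean}
D_n(\F)\le V_n(\F)\le C\log^5(2n)\,\big(D_n(\F)+1\big).
\end{align}
More generally, \eqref{eq:clean} holds with a constant depending on the loss whenever $\ell(-\theta,0)$ and $\ell(\theta,1)$ decay at least polynomially in $\theta$. The lower bound is proved in Section~\ref{sec:lower}. The next section sets up the upper bound, whose proof is completed in the Appendix.

\section{A Potential for Subclasses}\label{sec:potential}

Fix $D>D_n(\F)$ and charge Nature the price $\lambda=2D/n$ for each round. For a nonempty $\G\subseteq\F$, let
\[
W(\G)=\sup\ \min_{\text{paths}}\ \sum(w_i-\lambda k).
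\]
The supremum is over duel trees of any length that are shattered by $\G$ and have $k\le n$ at every node. The potential $W$ is monotone under inclusion. Given $\G$, a point $x$ and a set $U$ of predictions, define
\[
\omega(U)=W(\G)-W\big(\{f\in\G:f(x)\in U\}\big),
\]
with $\omega(U)=\infty$ if the subclass is empty. This is the drop in potential caused by learning that $f(x)\in U$.

\begin{lemma}\label{lem:potential}
We have $0\le W(\G)\le D$. For every duel with $k\le n$, there is an $i\in\{0,1\}$ with $w_i\le\omega(U_i)+\lambda k$.
\end{lemma}

So predictions that cause a small drop cannot be the two sides of a profitable duel. A drop larger than $g$ can occur at most $D/g$ times. As in \cite{BPS}, we describe an expert by recording the exceptional rounds. We then chain these descriptions over dyadic values of $g$, in the manner of \cite{RSTptrf}.

The difficulty is to make the chain work without assumptions on the loss. As in \cite{RS15log}, we keep Nature's biased coins instead of symmetrizing. Suppose that the forecaster predicts $\theta$ and that $y$ has bias $p\in\partial\psi(\theta)$. Define
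\[
b(u)=\int_\theta^u\chi(v)\,dv,\qquad \chi(v)=\begin{cases}\psi'(v)/p,&v<\theta,\\ (1-\psi'(v))/(1-p),&v>\theta,\end{cases}
\]
with $0/0=0$. The regret to a prediction $u$ splits into a fair bet and a \emph{penalty} $\pi$, defined by
\begin{align}\label{eq:split}
\ell(\theta,y)-\ell(u,y)=b(u)(y-p)-\pi(u,y).
\end{align}
Almost everywhere, $0\le\chi\le1$, $p\chi\le\psi'$ and $(1-p)\chi\le1-\psi'$. Hence $b$ is nondecreasing and $1$-Lipschitz. Moreover,
\[
\pi(u,0)=\int_\theta^u(\psi'-p\chi),\qquad \pi(u,1)=\int_u^\theta\big(1-\psi'-(1-p)\chi\big).
\]
The first function is nondecreasing and vanishes for $u\le\theta$. The second is nonincreasing and vanishes for $u\ge\theta$. Thus $\pi\ge0$, and $\En\pi(u,y)=\delta_p(u)$.

Coin duels control the variances of the increments of $b$ along the chain, and the penalty offsets these variances. But when $p$ is small, an increment can also have a rare large jump. To control jumps we add a second kind of record: the expert's prediction is recorded with probability proportional to its penalty. The penalty pays for these records. The \emph{absence} of a record then shows, at no cost, that the penalty was small, and this lowers the potential. Ambush duels show that these drops in potential cover the cost of the jumps.

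\section{Example: Exponential Loss}

The two weights of a duel must be allowed to differ, even for a standard loss and a very small class. Consider the exponential (boosting) loss
\[
S(q,0)=\sqrt{q/(1-q)},\qquad S(q,1)=\sqrt{(1-q)/q},
\]
and the experts on $\X=\mathbb N$ that forecast the probabilities $f_i(x)=\mathbf 1\{x=i\}$, $i\in\mathbb N$. This class has Littlestone dimension one.

Some forecast has losses $(n^{-1/2},n^{1/2})$. With this forecast as the threshold, the one-round ambush between the probabilities $0$ and $1$ has weights $(n^{-1/2},n^{1/2})$. Place $x=1,\ldots,n$ along a path of $0$-edges and let every $1$-edge end in a leaf. This tree is shattered, so $V_n(\F)\ge\sqrt n$.

In contrast, a shattered tree with $w_0=w_1$ at every node has weight at most $1$. Indeed, consider the experts that reach a node. If both sides of its duel contain a common prediction of these experts, its weight is at most $0$. Otherwise one side contains $0$ and the other contains $1$. The weight is then at most $1$, since the forecaster can predict $1/2$ once and afterwards imitate, arbitrarily well, the side that was right. One edge leaves a single expert, and all later weights are at most $0$. A similar asymmetry between two kinds of mistakes appears in \cite{HLL}.

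\section{Example: Linear Experts in a Hilbert Ball}

Let $\X$ be the unit ball of an infinite-dimensional Hilbert space, and let the experts forecast the probabilities $(1+\langle z,x\rangle)/2$ with $\|z\|\le1$. For $0\le\alpha<2$, put $\phi(t)=(t(1-t))^{-\alpha}$ and
\[
S(q,0)=\int_0^q t\phi(t)\,dt,\qquad S(q,1)=\int_q^1(1-t)\phi(t)\,dt .
\]
Up to scaling, $\alpha=0,1,3/2$ give the square, logarithmic and exponential losses. For $\alpha=1$, the general bound of \cite{RS15log} gives $n^{3/4}$, while the true order is $\sqrt n$ up to logarithms \cite{RS15log,JPR}. Theorem~\ref{thm:main} gives the rate for the whole family, with a transition at the exponential loss.

\begin{corollary}
Let $n\ge2$ and $G=n^{\max\{1/2,\,\alpha-1\}}$. Then $cG\le V_n(\F)\le CG\log^7 n$, where $c,C>0$ depend only on $\alpha$.
\end{corollary}

\begin{proof}
For the lower bound, take $d=\lfloor\sqrt n\rfloor$ orthonormal points. At each, use a coin duel with $k=d$ and $p=1/2$ between the probabilities $1/2\pm c/\sqrt d$. For small $c$ the tree is shattered and each weight is at least a positive constant. Also, a single ambush with $k=n$ between $0$ and $1/(2n)$, with threshold $1/(4n)$, has both weights of order $n^{\alpha-1}$.

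For the upper bound, the loss has polynomial tails, so by \eqref{eq:clean} it suffices to show that $D_n(\F)\le CG\log^2n$. Multiply every $z$ by $1-1/n$. The shrunk forecasts lie in $[\frac1{2n},1-\frac1{2n}]$, and each loss increases by at most $CG/n$.

\emph{Two experts.} Let $q,q'$ be shrunk forecasts whose log-odds differ by $\zeta$. We claim that some strategy has, within $k$ rounds,
\begin{align}\label{eq:two}
\text{regret}\le CkG/n\ \text{ to }q,\qquad \text{regret}\le CkG/n+CG\min\{1,\zeta^2\}\log n\ \text{ to }q' .
\end{align}
Assume $\zeta>0$ and use exponential weights with prior $(1-1/n,1/n)$ and $1/\eta=C'G\min\{1,\zeta^2\}$. The mix loss of a round is $-\eta^{-1}\log$ of the weighted average of $e^{-\eta S(\cdot,y)}$. Its cumulative value exceeds the loss of an expert by at most $\eta^{-1}\log(1/\text{prior weight})$. So it is enough to stay within $CG/n$ of the mix loss in each round.

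The curve $(e^{-\eta S(t,0)},e^{-\eta S(t,1)})$ is concave wherever $\eta\,t(1-t)\phi(t)\le1$, as one sees by differentiating its slope. This is the mixability criterion of \cite{HKW,Vovk}. For $\zeta\ge1$ and $C'$ large it holds on the whole shrunk range, so some forecast does at least as well as the mix loss on both outcomes.

For $\zeta<1$, predict the probability $p$ between $q$ and $q'$ whose loss exceeds the mix loss by the same amount on both outcomes. By propriety and Hoeffding's lemma, this amount is at most
\[
\frac\eta8\,\En_{y\sim p}\big(S(q,y)-S(q',y)\big)^2\le C\eta\zeta^2\big(q(1-q)\big)^{3-2\alpha}\le C\eta\zeta^2G^2/n\le CG/n .
\]
This proves \eqref{eq:two}.

\emph{The tree.} The shrunk vectors that reach a node of a shattered tree form a convex set. Let $z_*$ be the point of least norm in its closure, and let $\Phi=-\log(1-\|z_*\|^2)\in[0,\log n]$. This is the barrier used in \cite{RS15log}. Every $z$ in the set has $\langle z,z_*\rangle\ge\|z_*\|^2$, so its hyperbolic distance $\rho$ from $z_*$ in the Klein model satisfies
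\[
\cosh\rho=\frac{1-\langle z,z_*\rangle}{\sqrt{(1-\|z\|^2)(1-\|z_*\|^2)}}\le\sqrt{\frac{1-\|z_*\|^2}{1-\|z\|^2}} .
\]
By the cross-ratio formula for this distance, the log-odds of $(1+\langle z,x\rangle)/2$ is $2$-Lipschitz with respect to it.

Let $\zeta$ be the distance between the two intervals of log-odds taken at $x$ by the experts that reach the two children. For one child $i$, the whole interval is at distance at least $\zeta/2$ from the log-odds of $z_*$. Along that edge $\Phi$ increases by $\Delta\Phi\ge2\log\cosh(\zeta/4)\ge c\min\{1,\zeta^2\}$. Apply \eqref{eq:two} to closest points of the closures of the two intervals, with $q'$ on side $i$. Then either $w_{1-i}\le CkG/n$, or $w_i\le CkG/n+CG\,\Delta\Phi\log n$. Since $\Phi$ never decreases, following the corresponding edges gives a path of weight at most $CG\log^2n$.
\end{proof}

\section{Larger Alphabets}\label{sec:alphabets}

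Let $\ell:\A\times\Y\to\reals$ be any loss on finite sets of actions and outcomes. The forecaster chooses a distribution $\mu$ on $\A$ and pays the expected loss $\ell(\mu,y)$. We include an outcome on which all losses are zero, so that Nature may pass. Experts take values in a set $\A_0\subseteq\A$ of size $M$. Definitions~\ref{def:duel} and~\ref{def:tree} apply with subsets of $\A_0$ in place of intervals.

\begin{theorem}\label{thm:general}
Suppose that, for some $\kappa\ge1$ and all $u,u'\in\A_0$,
\begin{align}\label{eq:kappa}
\min_\mu\max_y\Big\{\ell(\mu,y)-\min\{\ell(u,y),\ell(u',y)\}\Big\}\ \ge\ \frac1\kappa\max_y|\ell(u,y)-\ell(u',y)| .
\end{align}
Then, for every class $\F$ and an absolute constant $C$,
\[
D_n(\F)\le V_n(\F)\le C\kappa\log^2(2n)\log(2nM)\,D_n(\F).
\]
\end{theorem}

Condition \eqref{eq:kappa} says that hedging between two actions is never much cheaper than the distance between them. Every metric loss with $\A_0\subseteq\Y$ satisfies it with $\kappa=2$, by the triangle inequality. Next consider $\ell(a,y)=\varphi(|a-y|)$, with $\varphi$ convex and strictly increasing, $\A_0\subseteq[-1,1]$, and actions and outcomes in $[-2,2]$, the outcomes including $\pm2$. Nature can play the endpoint on the side of $(u+u')/2$ opposite to the mean of $\mu$, so Jensen's inequality gives \eqref{eq:kappa} with $\kappa=2\varphi'(3)/\varphi'(1)$. After discretization, this covers regression problems of the kind studied in \cite{RS15gen}, without assumptions on curvature or entropy.

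The linear dependence on $\kappa$ is necessary. Take outcomes $1,2,3$ and the pass. Let the actions be the subsets of $\{1,2,3\}$ of size one or two, with $\ell(a,y)=\mathbf 1\{y\notin a\}+|a|/\kappa$ and $\kappa\ge3$. Let $\F$ consist of all singleton-valued functions on an infinite set. Each action is a best response to the uniform distribution on it, and the uniform distributions on pairs verify \eqref{eq:kappa}. Uniform outcomes at fresh points give $V_n(\F)\ge n/3$. In any duel, however, the forecaster can play a pair that contains a singleton from each side. Hence $\min_iw_i\le k/\kappa$ and $D_n(\F)\le n/\kappa$. In particular, the uniformity over losses in \eqref{eq:clean} is special to two outcomes.

\section{The Lower Bound}\label{sec:lower}

Nature can carry out any shattered duel tree. The repetition of points in blocks follows \cite{BPS,RSTjmlr}.

\begin{lemma}\label{lem:lower}
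In the settings of Theorems~\ref{thm:main} and~\ref{thm:general}, $V_n(\F)\ge D_n(\F)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lower}}]
Fix a forecasting strategy and a shattered tree of length at most $n$. At a node, Nature presents its point $x$ repeatedly. The forecaster's behavior from then on is a strategy for the duel, so Definition~\ref{def:duel} supplies a string and an index $i$. Nature plays the string and takes edge $i$. When a leaf is reached, some $f\in\F$ follows the whole path, and the regret to $f$ is at least the weight of the tree. In any remaining rounds Nature plays $y_t=\mathbf 1\{f(x_t)\ge\theta_t\}$, or passes in the setting of Theorem~\ref{thm:general}. This does not decrease the regret to $f$.
\end{proof}

\section{Discussion and Open Questions}

We have not optimized the exponent $5$, and we do not know its best value. The upper bound is proved through the value of the game and gives no efficient forecaster. It would be useful to have an algorithm that needs only approximate evaluations of the potential $W$.

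The model of \cite{RS15log} also allows the side information to be constrained by the history. Our upper bound remains valid under such constraints, but the lower bound needs the freedom to repeat a point, so we do not characterize that case. For larger alphabets, it remains to find the right replacement for duels when \eqref{eq:kappa} fails.

\appendix
\section{Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:duels}}]
For the coin, draw $y_1,\ldots,y_k$ independently with bias $p$. Put $N=\sum_t(y_t-p)$ and $H=\inf_\theta\En\ell(\theta,y)$. The forecaster's expected loss is at least $kH$, and the loss of $u_i$ is $kH+k\delta_p(u_i)-u_iN$. Since $\En\max_iu_iN=\frac12|u_0-u_1|\En|N|$, some string gives regret at least $w_i+k\gamma$ to some $u_i$. Now use that the loss is $1$-Lipschitz.

For the ambush, Nature plays $0$ while $\theta_t\ge a$. The first time that $\theta_t<a$, it plays $1$ and stops. After $k$ zeros, the regret to every point of $U_0$ is at least $w_0$. After at most $k-1$ zeros and a one, the regret to every point of $U_1$ is at least $w_1$.
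\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:potential}}]
The tree with a single leaf gives $W\ge0$. Take any tree in the definition of $W$. Keep the internal nodes at which the sum of the $k$'s from the root, including their own, is at most $n$. These nodes and their children form a shattered tree of length at most $n$, which has a path of weight at most $D$. Follow that path and repeat from its end until a leaf is reached. Any two consecutive pieces have total length greater than $n$. So if the whole path has length $m$, it has at most $1+2m/n$ pieces, and its weight is at most $D+\lambda m$. Thus $W\le D$.

The second claim is trivial if one of the two subclasses is empty. Otherwise, attach nearly optimal trees for the subclasses below the given duel. This gives $W(\G)\ge\min_i\{w_i-\lambda k+W(\G)-\omega(U_i)\}$.
\end{proof}

We use two elementary probabilistic facts.

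\begin{lemma}\label{lem:moment}
Let $g,\rho>0$, $h\ge12g$ and $k=\lceil g/\rho\rceil$. Let $Z_1,\ldots,Z_k$ be independent copies of a centered variable $Z$ with $|Z|\le h$. If $\En|\sum_tZ_t|\le2(g+k\rho)$, then $\En Z^2\le8h\rho$.
\end{lemma}

\begin{proof}
Put $s=k\En Z^2$. The fourth moment of the sum is at most $h^2s+3s^2$, so H\"older's inequality gives $\En|\sum_tZ_t|\ge s/\sqrt{h^2+3s}$. If $s>h^2$, then $k\ge2$ and so $k\rho\le2g$. The lower bound then exceeds $h/2\ge6g\ge2(g+k\rho)$, a contradiction. Hence $s\le h^2$, and $s/(2h)\le2(g+k\rho)\le4k\rho$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\cU$ be a finite set and $\eta,J>0$. For each $\cR\subseteq\cU$, let $Y_t^\cR$ be a function of $y_{1:t}$ with $\En[\exp(\eta Y_t^\cR)\mid y_{1:t-1}]\le1$. If $\cR$ is then chosen as a function of the whole string, we have
\[
\En\sum_{t=1}^nY_t^\cR\le\frac1\eta\Big(2^{-J}+\En|\cR|\cdot\log\big(2^J|\cU|\big)\Big).
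\]
\end{lemma}

\begin{proof}
With $N=2^J|\cU|$, the sum $\sum_\cR N^{-|\cR|}\exp(\eta\sum_tY_t^\cR)$ has expectation at most $(1+1/N)^{|\cU|}\le\exp(2^{-J})$. Keep only the chosen term and apply Jensen's inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The lower bound is Lemma~\ref{lem:lower}. It also shows that $D_n(\F)\le n\psi(0)<\infty$. Below, Lemma~\ref{lem:potential} is applied only to coin and ambush duels. Its proof is unchanged if all trees are restricted to these duels, so the last assertion of the theorem will follow as well.

Take $D=D_n(\F)+n\varepsilon$, so that $\lambda=2D/n\ge2\varepsilon$. Set
\[
J=\lceil\log_2(\Theta/\varepsilon)\rceil,\qquad L=J+1,\qquad \Lambda=2^{32}L^4,
\]
and, for the levels $j=0,\ldots,J$,
\[
g_j=2^{J-j}\lambda,\qquad h_j=2^{13}Lg_j,\qquad T_j=\Lambda g_j .
\]
Note that $2^J\ge2n$ and $g_0\ge\max\{2\Theta,D\}$. Let $P=2^{J+2}T_0$.

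\medskip\noindent\textbf{Step 1: rounding and the choice of coins.}
Let $[v]$ be obtained by clipping $v$ to $[-P,P]$ and rounding toward zero to a multiple of $\lambda$. The \emph{cell} of a grid point $u$ is the interval $\{v:[v]=u\}$. The Lipschitz property and the choice of $\Theta$ give $\ell([v],y)\le\ell(v,y)+\lambda$. So rounding the experts lowers the minimax regret by at most $n\lambda$.

In the rounded game all continuation values are finite. Let Nature choose each $x_t$ within $\lambda$ of optimally. Let $v_0,v_1$ be the continuation values after the two outcomes, not counting the forecaster's losses up to and including this round. The prediction $\theta_t=v_1-v_0$ makes $\ell(\theta_t,y)+v_y$ independent of $y$, and this common value is at least $\inf_\theta\max_y\{\ell(\theta,y)+v_y\}$. We have thus defined $x_t$ and $\theta_t$ as functions of $y_{1:t-1}$ so that, for every string $y_{1:n}$,
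\begin{align}\label{eq:dual}
V_n(\F)\le2n\lambda+\sum_{t=1}^n\big(\ell(\theta_t,y_t)-\ell(u_t,y_t)\big).
\end{align}
Here $u_t=[f(x_t)]$, and $f$ is an expert whose rounded predictions are best on that string.

Choose $p_t\in\partial\psi(\theta_t)$ and draw $y_t$ with conditional bias $p_t$. Let $b_t,\pi_t$ be as in \eqref{eq:split}. When discussing a single round we omit $t$, write $\delta=\delta_p$, and assume that $p\le1/2$. Rounds with $p>1/2$ are treated by exchanging the outcomes and negating all predictions.

For $u\le u'$, the monotonicity of the penalties gives
\begin{align}\label{eq:incr}
\ell(u',0)-\ell(u,0)\ge p\big(b(u')-b(u)\big),\qquad \ell(u,1)-\ell(u',1)\ge\tfrac12\big(b(u')-b(u)\big).
\end{align}
Using these beyond $\pm\Theta$, and the Lipschitz property of $b$ otherwise, we get
\begin{align}\label{eq:cell}
p\,|b(v)-b([v])|\le\lambda,\qquad p\big(b(\infty)-b(-\infty)\big)\le2\varepsilon+2p\Theta .
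\end{align}
Also $\En\ell(\theta,y)\le\psi(0)\le2\Theta$, while $\ell(v,0)\ge v$ and $\ell(v,1)\ge-v$. Therefore $\theta\le4\Theta<P$, and
\begin{align}\label{eq:extreme}
\delta(\pm P)\ge pP-2\Theta,\qquad \pi(P,0)\ge\delta(P)\ge P/2-2\Theta>T_0 .
\end{align}

For Steps 2 and 3, fix a round, a nonempty subclass $\G$ and a level $j$, and write $g,h,T$ for $g_j,h_j,T_j$. The \emph{core} $K$ of $\G$ at level $j$ is the set of grid points whose cells satisfy $\omega\le g$.

\medskip\noindent\textbf{Step 2: variances in a core.}
We claim that for $u,u'\in K$ and $|d|\le\min\{h,|u-u'|\}$,
\begin{align}\label{eq:var}
pd^2/h\le32\lambda+16\max\{\delta(u),\delta(u')\}.
\end{align}
This is clear if $ph\le\lambda$, so assume $ph>\lambda$. If one of the points is $\pm P$, then \eqref{eq:extreme} and $2\Theta\le2^J\lambda$ show that its excess risk is at least $p(P-2^Jh)\ge ph$, and the claim follows.

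Otherwise put $g'=\min\{g,D\}$, $\rho=2\lambda+\max\{\delta(u),\delta(u')\}$ and $k=\lceil g'/\rho\rceil\le n$. Both cells have $\omega\le g'$. Lemma~\ref{lem:potential}, applied to the coin duel between them with $\gamma=\lambda$, gives
\[
\tfrac12|u-u'|\,\En|\mathrm{Bin}(k,p)-kp|\le g'+k\rho .
\]
Lemma~\ref{lem:moment} with $Z=d(y-p)$ yields $p(1-p)d^2\le8h\rho$, which proves \eqref{eq:var}.

\medskip\noindent\textbf{Step 3: the width of a core.}
For $z\in[0,T]$ define
\[
\Omega(z)=\min\Big\{g,\ \omega\big(\{v:[v]\in K,\ \pi([v],0)\le z\}\big)\Big\},\qquad I=\int_0^T\Omega(z)\,dz .
\]
Let $\beta$ be the diameter of $b(K)$. We claim that
\begin{align}\label{eq:width}
\beta>h\quad\Longrightarrow\quad p\beta\le40L\lambda+\frac{I}{8g}.
\end{align}
List the core as $v_1<\cdots<v_m$. Put $z_i=\pi(v_i,0)$ and $\omega_i=\omega(\{v:[v]\le v_i\})$. The $z_i$ are nondecreasing. The $\omega_i$ are nonincreasing and at most $\min\{g,D\}$. By the monotonicity of $W$,
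\begin{align}\label{eq:Omega}
\Omega(z)\ge\omega_i\qquad\text{whenever }z<z_{i+1}.
\end{align}

Fix $i<i'$, and put $\Delta=b(v_{i'})-b(v_i)$ and $\nu=z_{i'}-z_i$. We first show that
\begin{align}
p\Delta&\le16\lambda+16pg+4\omega_i,\label{eq:A1}\\
p\Delta&\le18\lambda+2^{12}pg+\frac{\omega_i\nu}{64g}\qquad\text{if }z_{i'}\le T.\label{eq:A2}
\end{align}
We may assume $p\Delta\ge4\lambda$. Consider the ambush in which $U_0=\{v:[v]\le v_i\}$, $U_1$ is the cell of $v_{i'}$, and the threshold $a$ satisfies $b(a)=b(v_i)+\Delta/2$. By \eqref{eq:cell}, we have $b\le b(a)-\Delta/4$ on $U_0$ and $b\ge b(a)+\Delta/4$ on $U_1$. If $v_{i'}<P$, then \eqref{eq:split} also gives, for $v\in U_1$,
\[
\ell(v,0)-\ell(a,0)\le\lambda+p\Delta/2+\nu\le p\Delta+\nu .
\]
So if $k=1$ or $v_{i'}<P$, then by \eqref{eq:incr} the weights of the ambush satisfy
\[
w_0\ge kp\Delta/4,\qquad w_1\ge\Delta/8-(k-1)(p\Delta+\nu).
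\]
Suppose that $k\le n$ and $(k-1)(p\Delta+\nu)\le\Delta/16$. Then $kp\le1$. By Lemma~\ref{lem:potential}, either $kp\Delta/4\le\omega_i+\lambda k$ or $\Delta/16\le g+\lambda k$. In both cases
\[
p\Delta\le16\lambda+16pg+4\omega_i/k .
\]
The choice $k=1$ gives \eqref{eq:A1}. If $z_{i'}\le T$, then $v_{i'}<P$ by \eqref{eq:extreme}, and we take the largest permitted $k$. Either $k=n$ or $1/k<16(p+\nu/\Delta)$. Hence $p\Delta\le18\lambda+80pg+64\omega_i\nu/\Delta$. This gives \eqref{eq:A2} when $\Delta\ge2^{12}g$, and \eqref{eq:A2} is trivial otherwise.

Now walk through the core, starting at $i=1$. As long as $i<m$, $\omega_i>\lambda$ and $z_{i+1}\le T$, move to the largest $i'>i$ such that $z_{i'}\le T$ and $\omega_{i'-1}\ge\omega_i/2$. Apply \eqref{eq:A2} to each move. By \eqref{eq:Omega},
\[
\omega_i\nu\le2\int_{z_i}^{z_{i'}}\Omega(z)\,dz .
\]
If the walk continues from $i'$, maximality forces $\omega_{i'}<\omega_i/2$. Since $\omega_1\le D\le2^J\lambda$, there are at most $J$ moves. If the walk stops at $i<m$, then $\omega_i\le\lambda+I/T$ by \eqref{eq:Omega}, and we apply \eqref{eq:A1} to the pair $(i,m)$. Summing,
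\[
p\beta\le L(20\lambda+2^{12}pg)+\frac{I}{32g}+\frac{4I}{T}\le20L\lambda+\frac{ph}{2}+\frac{I}{16g}.
\]
This proves \eqref{eq:width}.

\medskip\noindent\textbf{Step 4: describing the best expert.}
Let $\tau_1,\ldots,\tau_n$ be uniform on $[0,1]$, independent of each other and of $y_{1:n}$. At each level $j\ge1$ run the following procedure, starting from $\G_1=\F$. At round $t$, let $K$ be the core of $\G_t$ at $x_t$ and level $j$, and let
\[
K'=\{u\in K:\pi_t(u,y_t)\le T_j\tau_t\}.
\]
\begin{itemize}
\item If $u_t\in K'$, put $S_{t,j}=K$ and $\G_{t+1}=\{f'\in\G_t:[f'(x_t)]\in K'\}$.
\item Otherwise \emph{record} the triple $(j,t,u_t)$, and put $S_{t,j}=\{u_t\}$ and $\G_{t+1}=\{f'\in\G_t:[f'(x_t)]=u_t\}$.
\end{itemize}
The best expert $f$ belongs to every $\G_t$. Let $S_{t,0}=\{[f'(x_t)]:f'\in\F\}$, which is the core of $\F$ at level $0$ because $g_0\ge D$. The sets $C_{t,j}=\bigcap_{i\le j}S_{t,i}$ decrease in $j$ and contain $u_t$.

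Let $\cR_j$ be the set of records at levels $1,\ldots,j$. \emph{Given $\tau_{1:n}$ and $\cR_j$, the sets $C_{t,0},\ldots,C_{t,j}$ can be reconstructed from $y_{1:t-1}$.} One runs the procedure and reads from $\cR_j$ which case applies and what value was recorded.

Let $e_{t,j}=W(\G_t)-W(\G_{t+1})\ge0$ be the drop at level $j$. Let $\bar e_{t,j}$ be its average over $\tau_t$, with $y_{1:n}$ and $\tau_{1:t-1}$ fixed. Put $\Pi=\En\sum_t\pi_t(u_t,y_t)$, which is finite. The drops at one level sum to at most $D$. A record at level $j$ requires $e_{t,j}>g_j$ or $\pi_t(u_t,y_t)>T_j\tau_t$. Hence
\begin{align}\label{eq:budget}
\En\sum_t\bar e_{t,j}\le D,\qquad \En|\cR_j|\le\sum_{i=1}^j\frac{D+\Pi/\Lambda}{g_i}\le\frac{2(D+\Pi/\Lambda)}{g_j}.
\end{align}

Return to a single round, and write $u=u_t$ and $y=y_t$. Let $\beta_j$ be the diameter of $b(C_j)$. Let $s$ be the first level with $\beta_s>h_s$, and let $s=J$ if there is none. We claim that
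\begin{align}\label{eq:Gamma}
p\beta_s(1-y)\le\Gamma:=2^{13}L\lambda+\tfrac18\pi(u,y)+\Lambda\sum_{j=1}^J\bar e_j .
\end{align}
Assume $y=0$. If $\beta_s\le h_s$, then $s=J$ and $\beta_s\le2^{13}L\lambda$. If $s=0$, then $\beta_0>4\Theta$, and \eqref{eq:cell} gives $p\beta_0\le4\varepsilon$. In the remaining case $C_s$ is not a singleton, so no record was made at level $s$, and $u\in C_s\subseteq K$. For every value of $\tau_t$ with $z=T_s\tau_t\ge\pi(u,0)$, the first case of the procedure applies and the drop is at least $\Omega(z)$. Thus $I\le g_s\pi(u,0)+T_s\bar e_s$, and \eqref{eq:width} gives \eqref{eq:Gamma}.

\medskip\noindent\textbf{Step 5: chaining within a round.}
We stop the chain at level $s$, as in Ossiander's adaptive truncation \cite{Ossiander}. Let $m_j$ minimize $\delta$ over $C_j$, with ties broken first by closeness to $\theta$ and then by a fixed rule. Define
\[
a_j=\begin{cases}b(m_j),&j<s,\\ \max b(C_s),&j\ge s,\end{cases}\qquad\qquad Q_j=\frac{p(a_j-a_{j-1})^2}{h_{j-1}}\quad(j\ge1).
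\]
Then $|a_j-a_{j-1}|\le h_{j-1}$. Since $0\le a_J-b(u)\le\beta_s$, we get from \eqref{eq:Gamma} that
\begin{align}\label{eq:bracket}
b(u)(y-p)\le a_J(y-p)+\Gamma .
\end{align}

Next we bound the variances $Q_j$ by penalties that can be computed from the sets $C_j$. Call a set \emph{one-sided} if it lies in $(-\infty,\theta]$ or in $[\theta,\infty)$. Let $i^*$ be the first level at which $C_{i^*}$ is one-sided, or $\infty$ if there is none. For $1\le i\le J$, put
\[
X_i(y)=\min\Big\{h_{i-1},\ \min_{v\in C_i}\pi(v,y)\Big\},\qquad \bar X_i=pX_i(1)+(1-p)X_i(0),
\]
and let $n_i$ be the number of $j\in\{1,\ldots,J\}$ with $\max\{j,i^*\}=i$. Then $X_i(y)\le\pi(u,y)$ and $\sum_in_i\le J$. The quantities $a_i,Q_i,X_i,n_i$ depend on the sets only through $C_0,\ldots,C_i$. We claim that
\begin{align}\label{eq:Q}
\sum_{j=1}^JQ_j\le64L\lambda+32\sum_{i=1}^Jn_i\bar X_i+2Lp\beta_s .
\end{align}

The function $\delta$ is convex and is minimized at $\theta$. This has two consequences.
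\begin{enumerate}
\item[(a)] If $C_i$ is not one-sided, then $m_0,\ldots,m_i$ lie in $[\min C_i,\max C_i]$.
\item[(b)] If $C_i$ is one-sided and $i\ge1$, then $m_i$ is its point nearest to $\theta$, and so minimizes both penalties. The penalty of $m_i$ is carried by one outcome, whose probability is at least $p$. Hence $\bar X_i\ge\min\{ph_{i-1},\delta(m_i)\}$.
\end{enumerate}
For $1\le j\le s$, let $d_j=b(m_j)-b(m_{j-1})$ and $q_j=pd_j^2/h_{j-1}$. The points $m_{j-1}$ and $m_j$ are equal or lie in a common core at level $j-1$. Also $|d_j|\le h_{j-1}$ and $\delta(m_{j-1})\le\delta(m_j)$. So \eqref{eq:var} gives
\[
q_j\le\min\{p|d_j|,\ 32\lambda+16\delta(m_j)\}.
\]
If $i^*>s$, then (a) gives $|d_j|\le\beta_s$, and so $q_j\le p\beta_s$. If $i^*\le s$, let $i=\max\{j,i^*\}\le s$. Then $|d_j|\le\beta_{i-1}\le h_{i-1}$. This is immediate for $i=j$ and follows from (a) for $i>j$. Since $\delta(m_j)\le\delta(m_i)$, (b) gives $q_j\le32\lambda+16\bar X_i$. Finally, $Q_j=q_j$ for $j<s$, $Q_j=0$ for $j>s$, and $Q_s\le2q_s+2p\beta_s$ if $s\ge1$. Summing proves \eqref{eq:Q}.

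Let $c_0=2^{-10}/L$ and $\eta_j=c_0/h_{j-1}$. Define the following functions of the outcome:
\[
Y_j=(a_j-a_{j-1})(y-p)-4c_0Q_j(1-y),\qquad Y'_j=128c_0n_j\big(\bar X_j-2X_j(y)\big).
\]
For any fixed nonempty nested sets $C_0\supseteq\cdots\supseteq C_j$,
\begin{align}\label{eq:mgf}
\En_{y\sim p}\exp(\eta_jY_j)\le1,\qquad \En_{y\sim p}\exp(\eta_jY'_j)\le1 .
\end{align}
For the first inequality, let $z=\eta_j(a_j-a_{j-1})$, so that $|z|\le1/2$ and $\En e^{z(y-p)}\le1+pz^2$. The compensating term lowers this expectation by
\[
(1-p)e^{-zp}\big(1-e^{-4pz^2}\big)\ge\tfrac12\cdot\tfrac34\cdot3pz^2\ge pz^2 .
\]
For the second, $\eta_jY_j'=\frac12\En X-X$ with $X=256c_0n_j\eta_jX_j\in[0,1]$, and $e^{-X}\le1-X/2$.

By \eqref{eq:Q} and \eqref{eq:Gamma},
\[
4c_0(1-y)\sum_jQ_j\le\frac\lambda4+\sum_jY'_j+\frac{\pi(u,y)}4+\frac{\Gamma}{128}.
\]
Combine this with \eqref{eq:split} and \eqref{eq:bracket}, and use $\lambda/4+\Gamma/128\le\Gamma$. The result is
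\begin{align}\label{eq:round}
\ell(\theta,y)-\ell(u,y)\le a_0(y-p)+\sum_{j=1}^J(Y_j+Y'_j)+2^{14}L\lambda+2\Lambda\sum_{j=1}^J\bar e_j-\tfrac12\pi(u,y).
\end{align}

\medskip\noindent\textbf{Step 6: summing over rounds.}
The coefficient $a_0$ depends only on the past outcomes, so the first term on the right of \eqref{eq:round} has mean zero.

The records belong to a set $\cU$ of size $Jn(2P/\lambda+1)$, and $\log(2^J|\cU|)\le32L$. Condition on $\tau_{1:n}$ and fix $j$. For each fixed $\cR\subseteq\cU$, run the reconstruction of Step 4 and form $Y_{t,j}$ and $Y'_{t,j}$ from the resulting sets. Set both to zero if the instructions in $\cR$ conflict or if a required set is empty. The reconstructed sets at round $t$ depend only on $y_{1:t-1}$, so by \eqref{eq:mgf} we may apply Lemma~\ref{lem:max} to each of the two families, with $\cR_j$ as the chosen set. Since $1/\eta_j=2^{24}L^2g_j$ and $2^{-J}g_j\le\lambda$, \eqref{eq:budget} gives
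\[
\En\sum_t\sum_j(Y_{t,j}+Y'_{t,j})\le2L\cdot2^{24}L^2\Big(\lambda+64L(D+\Pi/\Lambda)\Big)=2^{25}L^3\lambda+2^{31}L^4D+\frac\Pi2 .
\]
The last term cancels against the penalty in \eqref{eq:round}. By \eqref{eq:dual} and \eqref{eq:budget},
\[
V_n(\F)\le(2+2^{14}L)n\lambda+2\Lambda JD+2^{25}L^3\lambda+2^{31}L^4D\le CL^5D .
\]
Since $L\le3\log_2(\Theta/\varepsilon)$, the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
The lower bound is Lemma~\ref{lem:lower}, and Lemma~\ref{lem:potential} holds with the same proof. Take any $D>D_n(\F)$ and put $\lambda=2D/n$, $J=\lceil\log_2(2n)\rceil$, $g_j=2^{J-j}\lambda$ and $h_j=12\kappa g_j$.

Apply the minimax theorem for finite games at each round, choosing $x_t$ within $\lambda$ of optimally. We obtain points $x_t$ and distributions $p_t$, depending on $y_{1:t-1}$, such that for $y_t\sim p_t$,
\[
V_n(\F)\le n\lambda+\En\sum_t\big(\xi_t(u_t,y_t)-\delta_t(u_t)\big).
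\]
Here $u_t$ is the prediction of a best expert in hindsight, $\xi_t(u,y)=\En_{y'\sim p_t}\ell(u,y')-\ell(u,y)$, and $\delta_t\ge0$ is the excess risk under $p_t$.

Define cores with single actions as cells. Let $u,u'$ lie in a core at level $j$, and put $Z=\xi(u,y)-\xi(u',y)$. Condition \eqref{eq:kappa} provides a one-round duel with both weights equal to its right side. By Lemma~\ref{lem:potential}, $\max_y|\ell(u,y)-\ell(u',y)|\le\kappa(g_j+\lambda)$, and so $|Z|\le h_j$. As in Lemma~\ref{lem:duels}, $k$ independent draws from $p$ provide a duel with both weights equal to $\frac12\En|Z_1+\cdots+Z_k|-k\max\{\delta(u),\delta(u')\}$. Lemmas~\ref{lem:potential} and~\ref{lem:moment}, with $g=\min\{g_j,D\}$ and $\rho=\lambda+\max\{\delta(u),\delta(u')\}$, then give
\[
\En Z^2\le8h_j\big(\lambda+\max\{\delta(u),\delta(u')\}\big).
\]

Run the procedure of Step 4 above with $K'=K$. It produces nested sets $C_j$ and records with $|\cR_j|\le2D/g_j$. Let $m_j$ minimize $\delta$ over $C_j$, and put
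\[
Z_j=\xi(m_j,y)-\xi(m_{j-1},y),\qquad \eta_j=\frac1{8Jh_{j-1}},\qquad Y_j=Z_j-\eta_j\En_{y\sim p}Z_j^2 .
\]
For sets reconstructed from any fixed records we have $|Z_j|\le h_{j-1}$, and so $\En_{y\sim p}\exp(\eta_jY_j)\le1$. For the true sets, $\sum_j\eta_j\En_{y\sim p}Z_j^2\le\lambda+\delta(u)$, where $u=u_t$. Therefore
\[
\xi(u,y)-\delta(u)\le\xi(m_0,y)+\sum_{j=1}^JY_j+\lambda+h_J .
\]
The first term on the right has mean zero. Lemma~\ref{lem:max} with $|\cU|=JnM$ yields
\[
V_n(\F)\le(2+12\kappa)n\lambda+192\kappa J^2\Big(\lambda+2D\log\big(2^JJnM\big)\Big).
\]
Letting $D$ decrease to $D_n(\F)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKKV}
I.~Attias, S.~Hanneke, A.~Kalavasis, A.~Karbasi, and G.~Velegkas.
\newblock Optimal learners for realizable regression: PAC learning and online learning.
\newblock In {\em Advances in Neural Information Processing Systems}, 2023.

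\bibitem{BPS}
S.~Ben-David, D.~P\'al, and S.~Shalev-Shwartz.
\newblock Agnostic online learning.
\newblock In {\em Conference on Learning Theory}, 2009.

\bibitem{BFR}
B.~Bilodeau, D.~J. Foster, and D.~M. Roy.
\newblock Tight bounds on minimax regret under logarithmic loss via self-concordance.
\newblock In {\em International Conference on Machine Learning}, 2020.

\bibitem{CBL}
N.~Cesa-Bianchi and G.~Lugosi.
\newblock Minimax regret under log loss for general classes of experts.
\newblock In {\em Conference on Computational Learning Theory}, 1999.

\bibitem{HKW}
D.~Haussler, J.~Kivinen, and M.~K. Warmuth.
\newblock Sequential prediction of individual sequences under general loss functions.
\newblock {\em IEEE Transactions on Information Theory}, 44(5):1906--1925, 1998.

\bibitem{HLL}
D.~P. Helmbold, N.~Littlestone, and P.~M. Long.
\newblock Apple tasting.
\newblock {\em Information and Computation}, 161(2):85--139, 2000.

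\bibitem{JPRgap}
Z.~Jia, Y.~Polyanskiy, and A.~Rakhlin.
\newblock A gapped scale-sensitive dimension and lower bounds for offset Rademacher complexity.
\newblock arXiv:2509.20618, 2025.

\bibitem{JPR}
Z.~Jia, Y.~Polyanskiy, and A.~Rakhlin.
\newblock On the minimax regret of sequential probability assignment via square-root entropy.
\newblock arXiv:2503.17823, 2025.

\bibitem{Koolen}
W.~M. Koolen.
\newblock The Pareto regret frontier.
\newblock In {\em Advances in Neural Information Processing Systems}, 2013.

\bibitem{Littlestone}
N.~Littlestone.
\newblock Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
\newblock {\em Machine Learning}, 2(4):285--318, 1988.

\bibitem{LAR}
Z.~Liu, I.~Attias, and D.~M. Roy.
\newblock Sequential probability assignment with contexts: Minimax regret, contextual Shtarkov sums, and contextual normalized maximum likelihood.
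\newblock In {\em Advances in Neural Information Processing Systems}, 2024.

\bibitem{OH}
M.~Opper and D.~Haussler.
\newblock Worst case prediction over sequences under log loss.
\newblock In {\em The Mathematics of Information Coding, Extraction and Distribution}. Springer, 1999.

\bibitem{Ossiander}
M.~Ossiander.
\newblock A central limit theorem under metric entropy with $L_2$ bracketing.
\newblock {\em Annals of Probability}, 15(3):897--919, 1987.

\bibitem{RS14}
A.~Rakhlin and K.~Sridharan.
\newblock Online nonparametric regression.
\newblock In {\em Conference on Learning Theory}, 2014.

\bibitem{RS15gen}
A.~Rakhlin and K.~Sridharan.
\newblock Online nonparametric regression with general loss functions.
\newblock arXiv:1501.06598, 2015.

\bibitem{RS15log}
A.~Rakhlin and K.~Sridharan.
\newblock Sequential probability assignment with binary alphabets and large classes of experts.
\newblock arXiv preprint, January 2015.

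\bibitem{RSTjmlr}
A.~Rakhlin, K.~Sridharan, and A.~Tewari.
\newblock Online learning via sequential complexities.
\newblock {\em Journal of Machine Learning Research}, 16:155--186, 2015.

\bibitem{RSTptrf}
A.~Rakhlin, K.~Sridharan, and A.~Tewari.
\newblock Sequential complexities and uniform martingale laws of large numbers.
\newblock {\em Probability Theory and Related Fields}, 161:111--153, 2015.

\bibitem{RamSubTew}
V.~Raman, U.~Subedi, and A.~Tewari.
\newblock A combinatorial characterization of supervised online learnability.
\newblock arXiv:2307.03816, 2023.

\bibitem{Vovk}
V.~Vovk.
\newblock A game of prediction with expert advice.
\newblock {\em Journal of Computer and System Sciences}, 56(2):153--173, 1998.

\end{thebibliography}

\end{document}
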